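\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\p}{\mathfrak{p}}\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\OO}{\mathbb{O}}\newcommand{\PP}{\mathrm{P}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Sp}{\mathrm{Sp}}
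\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\U}{\mathrm{U}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\grad}{\operatorname{grad}}\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Irreversible homogeneous Finsler metrics and the positive curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simply connected coset spaces with invariant Finsler metrics of positive flag curvature, without assuming reversibility. We prove that such a space is on the Riemannian list or on a short additional list (Theorem \ref{main-1}). We construct positively curved homogeneous metrics on the unit tangent bundles of all simply connected compact rank one symmetric spaces, including the quaternionic projective spaces and the Cayley plane, and on one further space of dimension $11$ (Theorem \ref{main-2}). This completes the classification in every dimension not congruent to $1$ modulo $8$. Two spaces of dimension $9$, and one space in each of the dimensions $17,25,33,\ldots$, remain undecided.
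\end{abstract}

\section{Introduction}

Homogeneous Riemannian manifolds of positive sectional curvature were classified by M. Berger, N. Wallach, S. Aloff and L. B\'erard Bergery \cite{Be,Wa,AW,BB}; see \cite{WZ} for a corrected and complete account. We call the resulting list of pairs $(G,H)$ the {\it Riemannian list}. The corresponding problem for flag curvature is Problem 1.1 of \cite{XDHH} and \cite{XD2}: which coset spaces $G/H$ carry a positively curved $G$-invariant Finsler metric?

The known answers under additional hypotheses stay close to the Riemannian one. No new spaces occur for normal homogeneous metrics \cite{XD1}, for $\delta$-homogeneous metrics \cite{XZh}, or in even dimensions \cite{XDHH}. For reversible metrics in odd dimensions, M. Xu, S. Deng and W. Ziller \cite{XD2,XZi} left only five further candidates. For general metrics in odd dimensions, Xu and Deng found an obstruction \cite{XD3}, but the classification remained open; see the survey \cite{DX}.

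In this paper we treat general metrics. We write $T^1N$ for the unit tangent bundle of $N$.

\begin{theorem}\label{main-1}
Let a compact connected Lie group $G$ act almost effectively on a simply connected coset space $G/H$ of dimension at least two. If $G/H$ has a $G$-invariant Finsler metric of positive flag curvature, then, up to finite coverings and isomorphisms of $G$, it is on the Riemannian list or it is one of the following:
\begin{description}
\item{\rm (1)} $T^1S^n=\SO(n+1)/\SO(n-1)$ with $n\geq3$, $T^1S^6=\mathrm{G}_2/\SU(2)$, or $T^1S^7=\Spin(7)/\SU(3)$;
\item{\rm (2)} $T^1\C\PP^n=\SU(n+1)/\mathrm{S}(\Delta\U(1)\times\U(n-1))$ with $n\geq3$;
\item{\rm (3)} $T^1\HH\PP^n=\Sp(n+1)/\Delta\Sp(1)\Sp(n-1)$ with $n\geq2$;
\item{\rm (4)} $T^1\OO\PP^2=\mathrm{F}_4/\Spin(7)$;
\item{\rm (5)} $M^{11}=\SU(4)/\{\diag(z,z^{-3},zW):|z|=1,\ W\in\SU(2)\}$;
\item{\rm (6)} $N^{8n-7}=\Sp(n)/\{\diag(z,z,W):|z|=1,\ W\in\Sp(n-2)\}$ with $n\geq2$;
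\item{\rm (7)} $Y^9=\Sp(2)/\{\diag(z,z^3):|z|=1\}$.
\end{description}
Here $z\in\C$, and $\Delta$ is the diagonal embedding in the first two coordinates.
\end{theorem}

\begin{theorem}\label{main-2}
Each space in {\rm (1)--(5)} has a $G$-invariant Finsler metric of positive flag curvature.
\end{theorem}

We have not decided the cases (6) and (7). Their dimensions are congruent to $1$ modulo $8$, and their second homotopy groups are infinite. So we have the following classification.

\begin{corollary}
Let $G/H$ be as in Theorem \ref{main-1}, and assume that $\dim G/H\not\equiv1\pmod 8$ or that $\pi_2(G/H)$ is finite. Then $G/H$ has a positively curved $G$-invariant Finsler metric if and only if it is on the Riemannian list or in {\rm (1)--(5)}.
\end{corollary}

Thus the Finsler list is larger than the Riemannian one by three infinite families and further sporadic spaces. It contains $S^2\times S^3=T^1S^3$ and $S^6\times S^7=T^1S^7$. On these two manifolds, non-negatively curved metrics with the weaker (FP) property were found in \cite{XD3}. The spaces $M^{11}$, $\mathrm{G}_2/\SU(2)$, $N^9$, $N^{17}$ and $Y^9$ are the five candidates of \cite{XZi}. Our metrics are irreversible, and by \cite{XD2,XZi} this is unavoidable for the $\SO(n+1)$-invariant metrics in (1) and for (2)--(4). In Riemannian geometry, the unit tangent bundles carry inhomogeneous metrics of quasi-positive curvature \cite{Ta}; see also \cite{Wi1}. An inhomogeneous positively curved metric on $S^2\times S^3$ has recently been announced \cite{GFL}.

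The proof of Theorem \ref{main-1} combines the fixed point method of \cite{WZ,XD2,XZi} with an obstruction obtained from Wilking's theorem on Jacobi fields \cite{Wi2}. This obstruction takes the place of the flat splitting subalgebras of \cite{XD1,XZh}, and it sharpens the root criterion of \cite{XD3}. For Theorem \ref{main-2} we perturb the dual of a normal homogeneous metric and expand the curvature to third order. For Riemannian perturbations, such expansions are due to Huizenga, Schwachh\"ofer and Tapp \cite{HT,ST}.

\section{Preliminaries}

\subsection{The flag curvature in terms of covectors}

Let $G$ be compact and connected, let $H$ be closed and connected, and put $o=eH$. Fix a bi-invariant inner product $\la\cdot,\cdot\ra$ and the orthogonal decomposition $\g=\h+\m$. We identify $\m^*$ with $\m$. An invariant Finsler metric $F$ is determined by the $\Ad(H)$-invariant function $E=\frac12F^{*2}$ on $\m$, where $F^*$ is the dual norm. For $\xi\neq0$ put
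$$u=\grad E(\xi),\qquad P=\Hess E(\xi),\qquad g=P^{-1}.$$
Then $g$ is the fundamental tensor at $u$, $gu=\xi$, and $[\xi,u]_\h=0$ by invariance. The geodesic with initial covector $\xi$ is $c(t)\cdot o$, where
$$c^{-1}\dot c=u(\xi(t)),\qquad \dot\xi=[\xi,u],\qquad \xi(t)=\Ad(c(t)^{-1})\xi .$$

For $y\in\m$ let $J_y=[y,\cdot\,]_\m$, a skew operator on $\m$, and put $J=J_\xi$. For an operator valued function $S(\xi)$ define $\nabla S=dS([\xi,u])+[J_u,S]$. This is a derivation.

\begin{proposition}\label{formula}
For $\eta\in\m$ put $w=P\eta$ and $N=(\nabla P)\eta$. Then $\mathcal R(\xi,\eta):=g(R_uw,w)$ satisfies
\begin{equation}\label{R}
\mathcal R=\tfrac14|N+PJw|_g^2-|N|_g^2+\tfrac12\la(\nabla^2P)\eta,\eta\ra+\la[\xi,w]_\h,[u,w]_\h\ra .
\end{equation}
\end{proposition}

\begin{proof}
L. Huang's formula \cite{Hu}, as stated in \cite{XD2,XD3}, is
$$g(R_uw,w)=g([[w,u]_\h,w],u)+g\big((D_s\mathcal N-\mathcal N^2+\mathcal NJ_u-J_u\mathcal N)w,w\big).$$
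Here $g(s,w)=g(u,[w,u]_\m)$, $D_s$ is the derivative with respect to $u$ in the direction $s$, and
$$2g(\mathcal Nw_1,w_2)=g([w_2,w_1]_\m,u)+g([w_2,u]_\m,w_1)+g([w_1,u]_\m,w_2)-(D_sg)(w_1,w_2).$$
The first term of Huang's formula is the last term of (\ref{R}). We have $gs=-[\xi,u]$, hence $2g\mathcal N=\nabla g-J$. The operator in the second term is $-\nabla\mathcal N-\mathcal N^2$, and
$$g(-\nabla\mathcal N-\mathcal N^2)=-\tfrac12\nabla^2g+\tfrac12\nabla J+\tfrac14(\nabla g+J)P(\nabla g-J).$$
The operator $\nabla J$ is skew. Substituting $\nabla g=-g(\nabla P)g$ gives (\ref{R}).
\end{proof}

Since $P\xi=u$ and $R_uu=0$, the metric is positively curved if and only if $\mathcal R>0$ on all orthonormal pairs $(\xi,\eta)$.

\subsection{Fixed point sets, roots and Jacobi fields}

The existence of a positively curved metric depends only on the pair $(\g,\h)$, and ideals of $\g$ contained in $\h$ may be discarded. We use the following known facts.

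First, for a closed subgroup $L\subset H$, the component through $o$ of the fixed point set of $L$ is totally geodesic, and its pair is $(\g^L,\h^L)$. It inherits positive curvature if its dimension is at least two. We call a simple ideal of $\g^L$ {\it active} if it is not contained in $\h$.

Second, positive curvature implies $\mathrm{rk}\,\g\leq\mathrm{rk}\,\h+1$, and in even dimensions it implies that $G/H$ is on the Riemannian list \cite{XDHH,XD2}.

Third, roots $\alpha,\beta$ are called {\it strongly orthogonal} if neither $\alpha+\beta$ nor $\alpha-\beta$ is a root or zero. Let $\g$ be simple and let $\fk$ be a non-semisimple subalgebra of maximal rank. If no two roots outside $\fk$ are strongly orthogonal, then by Wallach's classification \cite{Wa} the pair $(\g,\fk)$ is one of
\begin{equation}\label{wallach}
(\su(n+1),\fu(n)),\qquad(\fsp(n),\fu(1)+\fsp(n-1)),\qquad(\su(3),\ft).
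\end{equation}

Finally, we need Corollary 10 of \cite{Wi2}. Its proof uses only the Jacobi equation in a parallel orthonormal frame, so it applies in the following form.

\begin{lemma}[Wilking]\label{wilking}
Let $\gamma:\R\to M$ be a geodesic in a positively curved Finsler space. Let $\mathcal E$ be a parallel subbundle of its normal bundle, preserved by $R_{\dot\gamma}$. Let $\Lambda$ be a space of Jacobi fields in $\mathcal E$ with $\dim\Lambda=\mathrm{rank}\,\mathcal E$, on which the symplectic form $g(Y_1',Y_2)-g(Y_1,Y_2')$ vanishes. Then $\Lambda$ is spanned by fields which have a zero.
\end{lemma}

\section{The list of candidates}

In this section $G/H$ is odd dimensional and positively curved. Choose a Cartan subalgebra $\ft=\ft_H+\R v$, where $\ft_H$ is the Lie algebra of a maximal torus $T_H\subset H$ and $v\in\m$. We regard roots as vectors in $\ft$ and write $\g_\alpha$ for the real root plane of $\pm\alpha$. We call $\h$ {\it regular} if its root planes are root planes of $\g$.

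A root $\alpha$ is {\it isolated} if it is the only root in $\alpha+\R v$. Then $\g_\alpha$ lies in $\h$ or in $\m$. Since $\g_\alpha\subset\h$ implies $\alpha\perp v$, it lies in $\m$ whenever $\alpha\not\perp v$.

\subsection{An obstruction from Killing fields}

Let $L\subset H$ be closed and $0\neq\xi\in\m^L$. Let $\rho$ be a nontrivial irreducible real representation of $L$, with isotypic components $\g_\rho=\h_\rho+\m_\rho$. Along the geodesic $\gamma(t)=c(t)\cdot o$ with covector $\xi$, the elements $c(t)$ centralize $L$. So the $\rho$-isotypic parts of the tangent spaces form a bundle $\mathcal E$ as in Lemma \ref{wilking}. The Killing fields of $\m_\rho$ restrict to a space of Jacobi fields in $\mathcal E$ of dimension $\mathrm{rank}\,\mathcal E$. Their symplectic products are the Poisson brackets of their momenta, namely $\pm\la\xi,[Y_1,Y_2]\ra$. Hence:
\begin{description}
\item{$(*)$} If $\la\xi,[\m_\rho,\m_\rho]\ra=0$, then $\m_\rho$ is spanned by those $Y\in\m_\rho$ for which $\Ad(c(t)^{-1})Y\in\h$ for some $t$.
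\end{description}

\begin{lemma}\label{killing}
If $[\xi,\g_\rho]=0$, then $\m_\rho=0$.
\end{lemma}
\begin{proof}
Suppose that $Y\in\m_\rho$ vanishes at $\gamma(t)$. Since $\Ad(c(t)^{-1})Y$ commutes with $\xi(t)$, the flow of $Y$ fixes the covector of $\gamma$ at time $t$. So it fixes all of $\gamma$, and $Y=0$. Now apply $(*)$.
\end{proof}

\begin{lemma}\label{roots}
{\rm (1)} If $\beta$ is isolated and $\beta\perp v$, then $\g_\beta\subset\h$.

{\rm (2)} Suppose $\g_\alpha\subset\m$, $\g_\beta\not\subset\h$ and $\beta\notin\Z\alpha+\R v$. Then some root in $\beta+\Z\alpha+\R v$ is not strongly orthogonal to $\alpha$.
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{killing} with $L=T_H$ and $\xi=v$. For (2), let $L$ be the full kernel of the character $\alpha$ on $T_H$, and take $\xi\in\g_\alpha$. The character $\beta|_L$ is nontrivial. Its isotypic component is the sum of the root planes of the roots in $\beta+\Z\alpha+\R v$. By Lemma \ref{killing}, it does not commute with $\xi$.
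\end{proof}

\begin{lemma}\label{sasaki}
For $N\geq7$, the space $\SO(N)/\SU(2)\SO(N-4)$, with $\SU(2)\subset\SO(4)$, is not positively curved.
\end{lemma}
\begin{proof}
Take $L=\SO(N-5)$, its standard representation $\rho$, and $\xi=e_1\wedge e_5$. Then $\m_\rho=\R^4\wedge\R^{N-5}$, the hypothesis of $(*)$ holds, and $c(t)\in\SO(5)$. The $\so(4)$-component of $\xi(t)$ is decomposable and orthogonal to $\su(2)$. So it is decomposable and self-dual or anti-self-dual, hence zero. Therefore $e_5$ lies in the plane of $\xi(t)$, that is, $c(t)e_5\in\spn(e_1,e_5)$. A vector $Y\in\m_\rho$ vanishes at $\gamma(t)$ only if $Y\in c(t)e_5\wedge\R^{N-5}$. All such $Y$ lie in $e_1\wedge\R^{N-5}$, contradicting $(*)$.
\end{proof}

\subsection{Non-simple groups and groups of rank two}

\begin{proposition}\label{nonsimple}
If $G$ acts almost effectively and $\g$ is not simple, then $G/H$ is locally $T^1S^3$ or on the Riemannian list. If $\g$ has more than one simple ideal, then it is the sum of exactly two, and $v$ is parallel to $\alpha-\beta$ for long roots $\alpha,\beta$ of these two ideals.
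\end{proposition}
\begin{proof}
If $\g=\fu(2)$, the Bonnet--Myers theorem gives $S^3$. If $\g=\su(2)+\su(2)$, then $\h$ is diagonal, giving $S^3$, or it is a circle with weights $p,q$ on the two root planes. Lemma \ref{roots}(2) gives $q\in p\Z$ and $p\in q\Z$, so we get $T^1S^3$.

Now let $\mathrm{rk}\,\g\geq3$, and write $\g=\g_1+\g_2$ with nonzero ideals and $\mathrm{rk}\,\g_2\geq2$. The torus $L=(T_H\cap G_2)_0$ is nontrivial, so it acts nontrivially on $\m$. Its nontrivial isotypic components commute with $\g_1$. Lemma \ref{killing} gives $\g_1\cap\m=0$, so $\h$ projects onto $\g_1$ and $G_2$ is transitive. Then $\h\cap\g_1$ is an ideal of $\g$, hence zero, and $\mathrm{rk}\,\g_1=1$.

This holds for every such decomposition. If $\g_2$ is not simple, it follows that $\g$ is a sum of three ideals of rank one, each meeting $\h$ trivially and each a quotient of $\h$. They are not all abelian, by Bonnet--Myers. So $\h$ has an ideal $\su(2)$, which maps onto at least two of them. The complementary ideal of $\h$ then lies in the third, a contradiction. So $\g_2$ is simple.

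If $\g_1=\R$, then $v\notin\g_2$ and $\h$ is regular. Also, the roots in $\beta+\Z\alpha+\R v$ are those in $\beta+\Z\alpha$. By Lemma \ref{roots}(2), no two roots of $\m$ are strongly orthogonal. So the projection $\fk$ of $\h$ to $\g_2$ occurs in (\ref{wallach}). Thus $\h\cap\g_2$ is $\su(n)$, $\fsp(n-1)$, or a circle in $\su(3)$. The circle $\diag(z,1,z^{-1})$ is excluded by Lemma \ref{roots}(1) for the action of $G_2$. The remaining spaces are spheres and Aloff--Wallach spaces on the Riemannian list.

If $\g_1=\su(2)$, apply the previous case to $\R+\g_2$. Now $\h\cap\g_2$ commutes with a complementary $\su(2)$ in $\g_2$. This leaves $\Sp(n)\Sp(1)/\Sp(n-1)\Sp(1)$ and $\SU(3)\times\SO(3)/\U(2)$. The last assertion of the proposition is read off from these spaces.
\end{proof}

\begin{proposition}\label{ranktwo}
If $\g$ is simple of rank two, then $G/H$ is locally $S^5$, a positively curved Aloff--Wallach space, $\Sp(2)/\Sp(1)$, Berger's space $B^7$, $T^1S^4$, $N^9$, $Y^9$, or $\mathrm{G}_2/\SU(2)=T^1S^6$.
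\end{proposition}
\begin{proof}
For $A_2$, Lemma \ref{roots}(1) excludes the circle $\diag(z,1,z^{-1})$ and the subgroup $\SO(3)$.

For $B_2$, the three subalgebras $\su(2)$ are all listed. Let $H\subset\SO(5)$ be a circle with coprime weights $k\geq l\geq0$. The case $(1,0)$ is $N^9$, and $(1,1)$ is excluded by Lemma \ref{roots}(1). For $k>l\geq1$, apply Lemma \ref{roots}(2) to $\alpha=e_1+e_2$ and $\beta=e_1-e_2$. It gives $2k\equiv\pm k\pmod{k+l}$. So $(k,l)=(2,1)$, which is $Y^9$.

For $G_2$, let the short roots $\ep_1,\ep_2,\ep_3$ have weights $a,b,-a-b$ on $T_H$, with $a,b$ odd and coprime. The involution in $T_H$ has centralizer $\so(4)$, with roots $\pm\ep_3$ and $\pm(\ep_1-\ep_2)$. Since $|a+b|\neq|a-b|$, Proposition \ref{nonsimple} shows that one of the two ideals lies in $\h$. If it is the short one, then $a=b=\pm1$. The element of order three in $T_H$ then has fixed point set $\SU(3)/\diag(z,1,z^{-1})$, which is excluded. The long one gives $T^1S^6$.
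\end{proof}

\subsection{Proof of Theorem \ref{main-1}}

It remains to treat simple $\g$ of rank at least three. We consider $v$ up to scale and Weyl group. If a subspace $\mathfrak e\subset\ft$ is spanned by roots and contains $v$, then $\mathfrak e^\perp\subset\ft_H$. The fixed point set of this subtorus is a smaller positively curved space, with the same $v$ and with the roots lying in $\mathfrak e$. We call this {\it restriction} to $\mathfrak e$. Consider four types of $v$:
\begin{description}
\item{\rm (a)} a root;
\item{\rm (b)} $\alpha-\beta$, where $\pm\alpha,\pm\beta$ are the only roots in their plane;
\item{\rm (c)} $(2,1)$ in a plane of type $B_2$, which is $(3,1)$ in the coordinates of $C_2$;
\item{\rm (d)} $(2,-1,-1,0)$ in a subspace of type $A_3$.
\end{description}
By Propositions \ref{nonsimple} and \ref{ranktwo}, if $v$ lies in a plane of type $A_1+A_1$ or $B_2$, then it has type (a), (b) or (c). Moreover, a root plane of $\h$ that is not a root plane of $\g$ can occur only over a plane as in (b) or (c), or over a plane $B_2$ in which $v$ is a short root.

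\begin{lemma}\label{lowrank}
For $B_3$, $v$ is a root or $(1,1,1)$. For $C_3$, it is a root or $(3,1,0)$. For $D_4$, it is a root, $e_1$ or $(1,1,1,\pm1)$.
\end{lemma}
\begin{proof}
Take $G=\SO(7)$, $\Sp(3)$ or $\SO(8)$. The torus $T_H$ meets the maximal torus of the standard $\SU(3)$ in at least a circle. So it contains an involution of $\SU(3)$. The centralizer of this involution has type $3A_1$, $C_2+A_1$ or $4A_1$ respectively, and $v$ is in the span of the roots of its active ideals. Apply Propositions \ref{nonsimple} and \ref{ranktwo}.
\end{proof}

\begin{lemma}\label{types}
Either $G/H$ is $\SU(n+1)/\SU(n)$ or $\Sp(n)/\Sp(n-1)$, or $v$ has one of the types {\rm (a)--(d)}.
\end{lemma}
\begin{proof}
Assume that $v$ is not of type (a), (b) or (c). Then $\h$ is regular. If no two roots of $\m$ are strongly orthogonal, apply (\ref{wallach}) to $\h+\R v$ to get the two spheres. Otherwise let $\alpha,\beta$ be such a pair. Then $v\notin\spn(\alpha,\beta)$, and Lemma \ref{roots}(2) provides a root $\beta'$, not strongly orthogonal to $\alpha$, with $v\in\mathfrak e=\spn(\alpha,\beta,\beta')$. Restrict to $\mathfrak e$. If its root system is reducible, it has two active ideals, and $v$ has type (b). The systems $B_3$ and $C_3$ are excluded by Lemma \ref{lowrank}.

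So the restriction is $\SU(4)$. Its torus $T_H$ contains $\diag(1,1,-1,-1)$ up to permutation. The two simple ideals of the centralizer are not both active, so we may assume that $e_3-e_4$ is a root of $\h$. Then $v_3=v_4$, and we may take $\alpha=e_1-e_3$, $\beta=e_2-e_4$. The roots not strongly orthogonal to $\alpha$ have second and fourth coordinates $(0,0)$, $(\pm1,0)$ or $(0,\pm1)$. By Lemma \ref{roots}(2), $(v_2,v_4)$ is a nonzero multiple of $(1,-1)$, $(0,1)$, $(2,-1)$, $(1,0)$ or $(1,-2)$. The same holds for $(v_1,v_3)$. Since $v_3=v_4$ and $\sum v_i=0$, the vector $v$ is $(1,-1,0,0)$, $(1,1,-1,-1)$ or $(2,0,-1,-1)$ up to scale and permutation. Only the last is not of type (a) or (b).
\end{proof}

Restriction and Lemma \ref{lowrank} exclude $(2,1,1,0,\ldots)$ for $B_n,C_n,D_n$, and $(2,1,0,\ldots)$ for $B_n$. If $v$ is a long root of $\so(N)$ with $N\geq7$, then $\h$ is regular and the roots orthogonal to $v$ are isolated. So $\h=\su(2)+\so(N-4)$, which Lemma \ref{sasaki} excludes.

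In each row of the next table, $\alpha$ is isolated, neither $\alpha$ nor $\beta$ is orthogonal to $v$, and they are strongly orthogonal. Also, $\beta$ is the only root in $\beta+\Z\alpha+\R v$, and this set does not contain $0$. So Lemma \ref{roots}(2) excludes the row.
$$\begin{array}{l|l|l|l}
\g& v&\alpha&\beta\\ \hline
A_n,\ n\geq4&(2,-1,-1,0,\ldots)&e_1-e_4&e_2-e_5\\
A_n,\ n\geq5&(1,1,-1,-1,0,\ldots)&e_1-e_5&e_3-e_6\\
B_n,D_n,\ n\geq5&(1,1,1,1,0,\ldots)&e_1-e_5&e_1+e_5\\
B_n,\ n\geq4&(1,1,1,0,\ldots)&e_1+e_4&e_1-e_4\\
C_n,\ n\geq3&(3,1,0,\ldots)&2e_2&e_1+e_3\\
C_n,\ n\geq4&(1,1,1,1,0,\ldots)&2e_1&2e_2
\end{array}$$

The Weyl groups of $E_6,E_7,E_8$ are transitive on roots, on orthogonal pairs of roots, and on pairs at angle $\pi/3$. So there $v$ can be moved into a subspace $D_5$ as $(1,1,0,0,0)$, $(1,1,1,1,0)$ or $(2,1,1,0,0)$. All three are excluded. For $F_4$, type (d) does not occur. A long root and type (c) are excluded by restriction to $B_3$, and type (b) by restriction to $C_3$, where it is $(2,1,1)$.

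We go through the remaining cases, using Lemma \ref{roots}(1) to find roots of $\h$.

{\it $A_n$ with $v$ a root, or $A_3$ with $v$ of type {\rm (d)}.} Here $\h$ is regular and contains all roots orthogonal to $v$. We get $T^1\C\PP^n$ and $M^{11}$.

{\it $B_n$ or $D_n$ with $n\geq3$ and $v=e_1$.} This includes type (b) in $A_3=D_3$, and $(1,1,1,\pm1)$ in $D_4$ by triality. We have $\so(2n-2)\subset\h$, and
$$\g=\so(2n-2)+\so(j)+\R^j\otimes\R^{2n-2},\qquad j=2\text{ or }3.$$
Since $\mathrm{rk}\,\h=n-1$, it follows that $\h=\so(2n-2)+W\otimes\R^{2n-2}$ with $\dim W\leq1$. For $D_n$ we get $T^1S^{2n-1}$ and $S^{2n-1}$. For $B_n$ we get $T^1S^{2n}$ and $\SO(2n+1)/\SO(2n-2)$. In the latter, the fixed point set of $\SO(2n-3)$ is the group $\SO(4)$, which violates the rank inequality.

{\it $A_4$ with $v=(1,1,-1,-1,0)$.} The roots $e_i-e_5$ are isolated, so $\h=\R+\h\cap\su(4)$. By the previous case, $\h\cap\su(4)$ is $\fsp(2)$ or $\su(2)+\su(2)$. The first gives Berger's space $B^{13}$. For the second, apply Lemma \ref{roots}(2) to $\alpha=e_2-e_3$, $\beta=e_1-e_5$. The relevant roots are $e_1-e_5$ and $e_4-e_5$, both strongly orthogonal to $\alpha$, a contradiction.

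{\it $B_3$ with $v=(1,1,1)$.} Here $\su(3)\subset\h$, so $\h$ is $\su(3)$ or $\g_2$. We get $T^1S^7$ and $S^7$.

{\it $B_4$ with $v=(1,1,1,1)$.} The short roots are isolated, so $\h\subset\so(8)$. As for $D_4$, $\h$ is $\mathfrak{spin}(7)$ or $\su(4)$. The first gives $S^{15}$. For the second, take $\alpha=e_1+e_2$ and $\beta=e_3$. The relevant roots are $e_3$ and $-e_4$, again a contradiction.

{\it $C_n$ with $v$ a root.} If $v=e_1$, we get $\Sp(n)/\Sp(n-1)$. If $v=e_1-e_2$, then $\fsp(n-2)\subset\h$. The planes of type $A_2$ through $v$ contain no root orthogonal to $v$, so they contribute no root of $\h$. Hence $\h=\fsp(n-2)+\h\cap\fsp(2)$, and Proposition \ref{ranktwo} gives $N^{8n-7}$ or $T^1\HH\PP^{n-1}$.

{\it $F_4$ with $v=e_1$.} The roots $\frac12(\pm1,\pm1,\pm1,\pm1)$ lie in planes of type $A_2$ through $v$. So $\so(6)\subset\h\subset\so(9)$. The subalgebra $\so(9)$ is the centralizer of an involution in $\Spin(6)\subset H$. By the case $B_4$, $\h=\so(7)$, which gives $T^1\OO\PP^2$.

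This proves Theorem \ref{main-1}.

\section{Perturbations of normal homogeneous metrics}

\subsection{A criterion for positive curvature}

A {\it perturbation} is a smooth $\Ad(H)$-invariant function $f$ on $\m\setminus0$, positively homogeneous of degree two. A {\it flat pair} is an orthonormal pair $\xi,\eta\in\m$ with $[\xi,\eta]=0$, and its span is a {\it flat plane}. Put
$$b=\grad f(\xi),\quad T=\Hess f(\xi),\quad c=T\eta,\quad\Phi=[\xi,b]\in\m .$$
For operator, vector and scalar valued functions of $\xi$, put
$$\partial S=dS(\Phi)+[J_b,S],\qquad\partial y=dy(\Phi)+J_by,\qquad\partial\ell=d\ell(\Phi).$$
Differentiating $[\xi,b]_\h=0$ gives $[b,\eta]_\h=[\xi,c]_\h$. Define
\begin{equation}\label{OC}
\Omega=[b,\eta]_\h,\qquad
C=\la TJc,Jc\ra-\la Jc,(\partial T)\eta\ra+\tfrac12\la(\partial^2T)\eta,\eta\ra .
\end{equation}

\begin{definition}
A flat pair is {\it good} for $f$ if $\Omega\neq0$ or $C>0$.
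\end{definition}

Being good is open in the flat pair and in the $C^4$-topology on $f$, and the condition $\Omega\neq0$ is open in the $C^1$-topology. For fixed $\xi$, $\Omega$ is linear in $\eta$ and vanishes for $\eta=\xi$, and $C$ is a quadratic form in $\eta$. If $\xi,\eta\in\m^L$ for some $L\subset H$, then $\Omega$ and $C$ can be computed from $f|_{\m^L}$ and the pair $(\g^L,\h^L)$.

\begin{proposition}\label{criterion}
If all flat pairs are good for $f$, then $E=\frac12|\xi|^2+\ep f$ defines a positively curved Finsler metric for all small $\ep>0$.
\end{proposition}
\begin{proof}
For small $\ep$, the function $E$ is positive and strongly convex. Let $(\xi,\eta)$ be any orthonormal pair and put $D=[\xi,\eta]$, so that $J\eta=D_\m$. We have $P=1+\ep T$, $\nabla=[J,\cdot\,]+\ep\partial$, and
$$N=\ep(Jc-TD_\m)+\ep^2(\partial T)\eta,\qquad Jw=D_\m+\ep Jc .$$
For symmetric $S$ we have $\la[J,S]\eta,\eta\ra=-2\la S\eta,D_\m\ra$. The Jacobi identity gives $(\partial J)\eta=[\xi,\Omega]+O(|D|)$, hence $\la[\partial J,T]\eta,\eta\ra=2|\Omega|^2+O(|D|)$. Also
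$$\nabla^2P=\ep[J,[J,T]]+\ep^2\big(2[J,\partial T]+[\partial J,T]\big)+\ep^3\partial^2T .$$
Modulo $O(\ep|D|^2+\ep^2|D|+\ep^3)$, the four terms of (\ref{R}) are therefore
\begin{gather*}
\tfrac14|D_\m|^2+\ep\la D_\m,Jc\ra+\ep^2|Jc|^2,\qquad-\ep^2|Jc|^2,\\
-\ep\la D_\m,Jc\ra+\ep^2|\Omega|^2,\qquad|D_\h|^2+3\ep\la D_\h,\Omega\ra+2\ep^2|\Omega|^2 .
\end{gather*}
Let $\mathcal R_3$ be the coefficient of $\ep^3$ in $\mathcal R$, a continuous function of the pair. Then, uniformly,
$$\mathcal R=\tfrac14|D_\m|^2+|D_\h+\tfrac32\ep\Omega|^2+\tfrac34\ep^2|\Omega|^2+\ep^3\mathcal R_3+O(\ep|D|^2+\ep^2|D|+\ep^4).$$
If $D=0$ and $\Omega=0$, the coefficients of $\ep^3$ in the four terms are
$$\la Jc,(\partial T)\eta\ra,\qquad\la TJc,Jc\ra-2\la Jc,(\partial T)\eta\ra,\qquad\tfrac12\la(\partial^2T)\eta,\eta\ra,\qquad0 .$$
So $\mathcal R_3=C$ at such pairs. Absorbing the error terms, we find constants $c_1,c_2>0$ with
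$$\mathcal R\geq c_1(|D|^2+\ep^2|\Omega|^2)+\ep^3\mathcal R_3-c_2\ep^4$$
for small $\ep$. Suppose $\mathcal R\leq0$ at a sequence of pairs with $\ep\to0$. A limit pair then has $D=0$, $\Omega=0$ and $C\leq0$, a contradiction.
\end{proof}

\subsection{Three ways to make flat pairs good}

The first is the infinitesimal form of Cheeger's deformation \cite{Ch}.

\begin{lemma}\label{cheeger}
Let $\fk\supset\h$ be a subalgebra and $f=\frac12|\xi_\fk|^2$. Then flat pairs have $\Omega=[\xi_\fk,\eta_\fk]_\h$ and $C=|[\xi_\fk,\eta_\fk]_\m|^2$.
\end{lemma}
\begin{proof}
Here $T$ is the projection to $\fk\cap\m$. It commutes with $J_b$, so $\partial T=0$. Moreover $TJc=[\xi_\fk,\eta_\fk]_\m$.
\end{proof}

The second adds a function which has a minimum along the flat plane.

\begin{lemma}\label{valley}
Let $(\xi,\eta)$ be a flat pair. Let $k$ be a perturbation which equals $\frac12\sum\ell_j^2$ near $\xi$, where the smooth functions $\ell_j$ vanish on the line $\xi+s\eta$. Let $\theta(s)=(d\ell_j(\Phi))_j$ at $\xi+s\eta$, computed for $f$. If $\theta(0)=0$, then for $M\geq0$,
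$$\Omega(f+Mk)=\Omega(f),\qquad C(f+Mk)\geq C(f)+\tfrac14M|\theta'(0)|^2 .$$
\end{lemma}
\begin{proof}
Put $z_j=\grad\ell_j$, so that $\Hess k=\sum(z_j\otimes z_j+\ell_j\Hess\ell_j)$. At $\xi$ we have
$$\ell_j=\partial\ell_j=\la z_j,\eta\ra=\Hess\ell_j(\eta,\eta)=0 .$$
So $b$, $c$ and $\Omega$ are unchanged at $\xi$. The operator $\partial$ changes by terms with a factor $\ell_j$. These contribute neither to $\partial T$ nor to $\partial^2T$ at $\xi$, since $\ell_j=\partial\ell_j=0$. With $\alpha_j=\la z_j,Jc\ra$ and $\beta_j=\la\partial z_j,\eta\ra$, the three terms of $C$ change by $M\sum\alpha_j^2$, $-M\sum\alpha_j\beta_j$ and $M\sum\beta_j^2$. Finally
$$\theta_j'(0)=\Hess\ell_j(\eta,\Phi)+\la z_j,[\eta,b]+[\xi,c]\ra=\alpha_j+\beta_j,$$
and $\alpha^2-\alpha\beta+\beta^2\geq\frac14(\alpha+\beta)^2$.
\end{proof}

The third is an infinitesimal navigation. Unlike in \cite{XD3}, the wind does not preserve $f$. Let $v\in\m$ be a unit vector with $[v,\h]=0$. Put $a=\la\xi,v\ra$ and $Vf=df([v,\xi])=\la\Phi,v\ra$.

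\begin{lemma}\label{navigation}
Let $(\xi,\eta)$ be a flat pair orthogonal to $v$, and put $\Gamma(s)=(V^2f)(\xi\cos s+\eta\sin s)$. Then $\Omega(f+\tau a|\xi|)=\Omega(f)$, and
$$C(f+\tau a|\xi|)=\tfrac12\tau^2\big(\Gamma''(0)+\Gamma(0)\big)+O(\tau)\qquad(\tau\to\infty).$$
\end{lemma}
\begin{proof}
On the unit sphere, $a|\xi|$ has gradient $v+a\xi$. Since $[v,\eta]_\h=0$, $\Omega$ is unchanged. The Hessian is $T_0=v\otimes\xi+\xi\otimes v+a(1-\xi\otimes\xi)$. The corresponding derivation is $\partial_0=\mathcal V+a[J,\cdot\,]$, where $\mathcal V$ is the Lie derivative along the field $[\xi,v]$. On scalars $\mathcal V=-V$, and $\mathcal Va=0$, $\mathcal VT_0=0$.

At our pair $a=0$, $T_0\eta=0$, $\partial_0T_0=0$ and $\partial_0^2T_0=0$. So $C$ has no term in $\tau^3$, and the coefficient of $\tau^2$ is
$$\tfrac12\la(\partial_0^2T+\partial_0\partial T_0+\partial\partial_0T_0)\eta,\eta\ra .$$
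The first summand is $\Hess(V^2f)$. The third is $(\partial a)[J,T_0]$, which contributes nothing because $J\eta=0$. From $\partial\xi=0$ and $\partial a=Vf$ we get
$$\partial T_0=(Vf)(1-\xi\otimes\xi)+J_bv\otimes\xi+\xi\otimes J_bv,$$
so the second contributes $-V^2f$. By homogeneity, $\Gamma''(0)=\Hess(V^2f)(\eta,\eta)-2V^2f$.
\end{proof}

\section{Proof of Theorem \ref{main-2}}

By Proposition \ref{criterion}, it suffices to find perturbations for which all flat pairs are good.

\subsection{Unit tangent bundles of spheres}

For $\SO(m+1)/\SO(m-1)$ with $m\geq3$, write $\xi=av+e_1\wedge x+e_2\wedge y$, where $v=e_1\wedge e_2$ and $x,y\in\R^{m-1}$. Normalize so that $|\xi|^2=a^2+|x|^2+|y|^2$. Rescaling the inner product does not affect the argument. Put
$$\zeta=p+iq=\frac{|x|^2-|y|^2+2i\la x,y\ra}{|x|^2+|y|^2},\qquad|\zeta|\leq1 .$$

\begin{lemma}\label{sphere}
There is a smooth function $\psi$ on the closed unit disc, with $\partial\psi/\partial p>0$, which has the following property. For each $m$, all large $\tau$, and then all large $M$, every flat pair is good for any perturbation that equals
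$$(|x|^2+|y|^2)\psi(\zeta)+\tau a|\xi|+Ma^2$$
near the hyperplane $a=0$.
\end{lemma}
\begin{proof}
The operator $\mathrm{ad}\,v$ is invertible on this hyperplane, so every flat plane lies in it. A flat plane is thus a Cartan subspace of the Grassmannian $\SO(m+1)/\SO(2)\SO(m-1)$. Its unit vectors are
$$\xi(s)=\cos s\;u_1\wedge x_0+\sin s\;u_2\wedge y_0,$$
with $(u_1,u_2)$ and $(x_0,y_0)$ orthonormal. Here $\zeta=\rho e^{i\varphi}$, where $\rho=\cos2s$ and $\varphi/2$ is the angle of $u_1$.

Let $f=(|x|^2+|y|^2)\psi(\zeta)$. The gradient of $f$ is a multiple of $\xi$ plus the result of applying to $\xi$ the traceless symmetric $2\times2$ matrix that corresponds to $2\grad\psi$. Only the off-diagonal entry of this matrix in the frame $(u_1,u_2)$ contributes to $\Omega$. So $\Omega$ is a nonzero constant times $\Lambda\,x_0\wedge y_0$, where
$$\Lambda(\rho,\varphi)=\la\grad\psi(\rho e^{i\varphi}),ie^{i\varphi}\ra .$$
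Also $V=\pm2\partial_\varphi$, so $Vf=\pm2\rho\Lambda$.

Start with $\psi_0=p+\frac14q^2(1-|\zeta|^2)$. Then $\partial\psi_0/\partial p=1-\frac12pq^2>0$, and
$$\Lambda_0=-\sin\varphi\,\big(1-\tfrac12\rho(1-\rho^2)\cos\varphi\big).$$
So $\Omega$ vanishes exactly on the diameter $\varphi=0$, $\rho\in[-1,1]$. There $\Gamma=4\gamma$, with $\gamma=-\rho+\frac12\rho^2(1-\rho^2)$, and
$$\gamma_{ss}+\gamma=4(1-\rho^2)\gamma_{\rho\rho}-4\rho\gamma_\rho+\gamma .$$
Its values at $\rho=-1,0,1$ are $1,4,7$.

Now let $\psi(\zeta)=\psi_0(e^{-i\delta|\zeta|^2}\zeta)$ with small $\delta>0$. Then $\partial\psi/\partial p>0$ and $\Lambda(\rho,\varphi)=\Lambda_0(\rho,\varphi-\delta\rho^2)$. So $\Omega$ vanishes exactly on the curve $\varphi=\delta\rho^2$. At its points with $\rho=0,\pm1$ we still have $\Gamma''+\Gamma>0$. By Lemma \ref{navigation}, for large $\tau$ these pairs and their neighbours have $C(f+\tau a|\xi|)>0$.

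Finally apply Lemma \ref{valley} with $\ell=a$. Here $\theta=Vf$, which vanishes on the curve. Its derivative along the flat plane is a nonzero multiple of $\rho\sin2s\;\partial_\rho\Lambda$, which is nonzero for $\rho\neq0,\pm1$. By compactness, $C>0$ on the whole curve once $M$ is large.
\end{proof}

This settles (1), since an $\SO(m+1)$-invariant metric is invariant under every transitive subgroup.

\subsection{Quaternionic and complex projective spaces}

We set up $T^1\HH\PP^n$ (with $d=4$) and $T^1\OO\PP^2$ (with $d=8$) together. There is a symmetric decomposition $\g=\fk+\p$, and
$$\fk=\so(d+1)+\fsp(n-1),\qquad\h=\so(d-1)+\fsp(n-1),\qquad\m=\m_0+\p,$$
where $\fsp(n-1)$ is omitted for $d=8$. Write $\R^{d+1}=\R^2+\R^{d-1}$, with an orthonormal basis $\nu_1,\nu_2$ of $\R^2$. The space $\m_0$ consists of the two-forms
$$A=av+\nu_1\wedge x+\nu_2\wedge y,\qquad v=\nu_1\wedge\nu_2,\quad x,y\in\R^{d-1},$$
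that is, of the two-forms for which $\R^{d-1}$ is isotropic. They have rank at most four. A maximal isotropic subspace contains the kernel, so
\begin{equation}\label{kernel}
A\in\m_0\text{ of rank four}\ \Longrightarrow\ \ker A\subset\R^{d-1}.
\end{equation}
Vectors $Q\in\R^{d+1}$ act on $\p$ by Clifford multiplication, as symmetric operators with $Q^2=|Q|^2$. Define $B=B(X)\in\R^{d+1}$ by $\la B,Q\ra=\la QX,X\ra$. Write $B=B'+B''$ with $B'\in\R^2=\C$ and $B''\in\R^{d-1}$. Note that $|B|\leq|X|^2$.

For $\xi=(A,X)$ put $\sigma=|X|^2/|\xi|^2$. Let $\chi(\sigma)\in[0,1]$ be $1$ near $0$ and $0$ near $1$. Let $\chi_1(\sigma)$ have compact support in $(0,1)$. Let $f_0$ be a perturbation on $\m_0$ which depends only on $a$ and the Gram matrix of $x,y$, and equals $(|x|^2+|y|^2)\psi(\zeta)$ near $a=0$. Our perturbation is
\begin{align}\label{f}
f={}&\chi\big(f_0(A)+\la B,\nu_1\ra+M_2|X|^2\big)+(1-\chi)|X|^2\psi(B'/|X|^2)\nonumber\\
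&+\la A,\nu_1\wedge B''\ra/|\xi|+\tau a|\xi|+M_1a^2+M_3\chi_1|A|^2 .
\end{align}
It is a function of $A$, $|X|^2$ and $B$. So its gradient is $(b_A,\lambda X+QX)$, where $Q=2\,\partial f/\partial B$ and
\begin{equation}\label{gradient}
b_A=\chi\grad f_0(A)+\lambda_1A+\lambda_2v+\nu_1\wedge B''/|\xi|,\qquad\la Q,\nu_1\ra>0,
\end{equation}
for scalars $\lambda,\lambda_1,\lambda_2$. The inequality follows from $\partial\psi/\partial p>0$. Also $Q\in\R^2$ when $A=0$.

Now let $d=4$. We identify $(A,X)$ with the quaternionic matrix $\left(\begin{smallmatrix}A&X\\-X^*&0\end{smallmatrix}\right)$, where $X$ has size $2\times(n-1)$. Then $\R^5$ is the space of traceless Hermitian $2\times2$ matrices, acting on $X$ from the left. The subspace $\R^2$ consists of the real ones, with $\nu_1=\diag(1,-1)$. Two vectors $(A,X)$ and $(A',X')$ commute if and only if
\begin{equation}\label{commute}
[A,A']=XX'^*-X'X^*,\qquad AX'=A'X,\qquad X^*X'=X'^*X .
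\end{equation}
At a flat pair, the $\fsp(n-1)$-component of $\Omega$ is
\begin{equation}\label{Osp}
\pm(X^*QX'-X'^*QX).
\end{equation}
If $A\in\m_0$ is a nonzero singular matrix with kernel $w\HH$, $|w|=1$, then $A$ has rank four on $\R^5$. Its kernel there is spanned by $\nu=2ww^*-1$. So $\nu\in\R^3$ by (\ref{kernel}).

\begin{lemma}\label{block}
Over $\HH$ or $\C$, suppose that two independent vectors satisfy (\ref{commute}) and that $X$ has rank two. Then their plane is spanned by the two vectors $((1\pm\nu)A,(1\pm\nu)X)$. Here $\nu$ is a unit traceless Hermitian matrix commuting with $A$ and $XX^*$.
\end{lemma}
\begin{proof}
The third equation gives $X'=SX$ with $S$ Hermitian. The second gives $A'=AS$. Since $A'$ is skew Hermitian, $S$ commutes with $A$, so $[A,A']=0$. Then the first equation shows that $S$ commutes with $XX^*$. By independence $S$ is not scalar. Let $\nu$ be its normalized traceless part.
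\end{proof}

The fixed point set of $\Sp(n-1)$ is $T^1S^4$, with tangent space $\m_0$. That of $\Delta\Sp(1)$ is $T^1S^n$, whose tangent space consists of the real matrices. On both, near $a=0$, the function $f$ has the form of Lemma \ref{sphere} with $M=M_1$. Choose $\tau$ and $M_1$ so that all flat pairs in these two subspaces are good. This choice is independent of $M_2$ and $M_3$. Let $(\xi,\eta)$ be any flat pair, with $\xi=(A,X)$.

\medskip
{\it Case 1: $X=0$.} Write $\eta=\eta_0+\eta_1\in\m_0+\p$. Both parts commute with $\xi$. We have $\Omega(\eta)=\Omega(\eta_0)$. By invariance under $-1\in\Sp(n-1)$, we also have $C(\eta)=C(\eta_0)+C(\eta_1)$. So it suffices to make $C(\eta_1)>0$ for $\eta_1=X'\neq0$.

As $AX'=0$, we have $X'=wx'$ with $\nu=2ww^*-1\in\R^3$. On $\p$ the Hessian is $T=\lambda+Q$, so $Jc=AQX'$. This vector does not depend on $M_2$. It is nonzero because $Q$ is not parallel to $\nu$, by (\ref{gradient}). The field $\Phi$ is tangent to $\m_0$. Along $\m_0$, the term $M_2|X|^2$ leaves $b$ unchanged and adds $2M_2\mathrm{pr}_\p$ to $T$, and $\partial\,\mathrm{pr}_\p=0$. So this term adds exactly $2M_2|Jc|^2$ to $C(\eta_1)$. By compactness we can fix $M_2$ so that all these pairs are good.

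\medskip
{\it Case 2: $X\neq0$, and the plane contains $(A_2,0)\neq0$.} Then $A_2X=0$ and $[A,A_2]=0$. So $X=wx$ and $B=|X|^2\nu$, where $\nu\in\R^3$ spans the kernel of $A_2$ on $\R^5$. It follows that $A$ and $A_2$ lie in $\so(\nu^\perp)$. So do the first three terms of $b_A$ in (\ref{gradient}).

Now $\Omega$ is a nonzero multiple of $[b_A,A_2]_\h$. Its component in $\nu\wedge\R^3$ comes only from $[\nu_1\wedge\nu,A_2]$. That component is a nonzero multiple of $\nu\wedge x_2$, where $A_2=a_2v+\nu_1\wedge x_2+\nu_2\wedge y_2$. Since $A_2$ has rank four, $x_2\neq0$, and $x_2\perp\nu$. Thus $\Omega\neq0$.

\medskip
{\it Case 3: the plane contains a vector whose $\p$-part has rank two.} Use Lemma \ref{block} for that vector $(A,X)$. For every flat pair in the plane, (\ref{Osp}) is a nonzero multiple of $X^*[Q,\nu]X$, with $Q$ evaluated at the flag pole. So $\Omega=0$ implies that $Q$ is parallel to $\nu$, and then $\nu\notin\R^3$ by (\ref{gradient}). The singular matrices $(1\pm\nu)A$ lie in $\m_0$, so they vanish. Hence the plane lies in $\p$, and $Q$ and $\nu$ are real. The two row spaces of $(1\pm\nu)X$ are orthogonal, so an element of $\Sp(n-1)$ makes the plane real. The pair is therefore good.

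\medskip
{\it Case 4: the plane projects injectively to $\p$, onto matrices of rank at most one.} These matrices have a common column space or a common row space. The first is impossible by the third equation in (\ref{commute}). That equation then gives a basis of the plane with $X=w_1x$ and $X'=w_2x$, where $|x|=1$ and $w_1,w_2$ is a unitary basis of $\HH^2$. In the basis $w_1,w_2$, the second equation gives
$$A=\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix},\qquad
A'=\begin{pmatrix}\beta&\gamma\\ \gamma&\delta\end{pmatrix}$$
with imaginary entries. The first becomes
$$[\alpha-\gamma,\beta]=[\delta-\beta,\gamma]=0,\qquad(\alpha-\gamma)\gamma+\beta(\delta-\beta)=1 .$$
These force $\alpha,\beta,\gamma,\delta$ to be real multiples of one imaginary unit $\iota$. Let $\Pi\subset\R^5$ be the plane of matrices which are real in the basis $w_1,w_2$. Each $A$ in the flat plane has the form $\iota(t+Y)$ with $t\in\R$ and $Y\in\Pi$. The map $A\mapsto Y$ is bijective, since $[A,A']\neq0$.

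Suppose $t$ is not identically zero. If $t\neq0$ and $Y\neq0$, then $\iota(t+Y)$ has rotation speeds $2|t|$ and $2|Y|$ on $\R^5$, and kernel $\R Y$. By (\ref{kernel}), $\Pi\subset\R^3$. But (\ref{Osp}) vanishes only if $w_1^*Qw_2$ is real, that is, only if $Q\in\Pi$. So $\Omega\neq0$ by (\ref{gradient}).

Suppose $t$ is identically zero. Then $|\beta|^2+|\gamma|^2=\frac12$. These flat pairs form a compact set on which $A$, $X$ and $[A,A']$ are nonzero. Choose $\chi_1=1$ near the values of $\sigma$ on this set. By Lemma \ref{cheeger},
\begin{equation}\label{M3}
\Omega=2M_3[A,A']_\h+O(1),\qquad C=8M_3^3|[A,A']_\m|^2+O(M_3^2).
\end{equation}
So these pairs are good for large $M_3$. The other cases hold for any $\chi_1$ and $M_3$.

\medskip
This proves (3). The circle $\diag(z,\ldots,z)\subset H$ has $T^1\C\PP^n$ as a component of its fixed point set, and (2) follows.

\subsection{The Cayley plane}

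Here $\p=\R^{16}$ is the spin representation. Commuting vectors satisfy $[A,A']=-[X,X']$ and $AX'=A'X$. Let $L=\Sp(1)$ be a normal factor of $\Spin(4)\subset\Spin(7)=H$; the two factors are conjugate in $H$. The pair $(\g^L,\h^L)$ is $(\fsp(3),\fsp(1)+\fsp(1))$, that of $T^1\HH\PP^2$. With the right sign for Clifford multiplication, (\ref{f}) restricts on $\m^L$ to the quaternionic function for $n=2$. So we can choose the constants to make all flat pairs in $\m^L$ good. By (\ref{M3}), the next lemma proves (4), after enlarging the set where $\chi_1=1$ and increasing $M_3$.

\begin{lemma}
Every flat pair is $H$-conjugate into $\m^L$, or belongs to a compact set of flat pairs on which $A$, $X$ and $[A,A']$ are nonzero.
\end{lemma}
\begin{proof}
A flat plane in $\m_0$ lies in some $\so(\R^2+\spn(x_0,y_0))$, so it is fixed by a subgroup $\Spin(5)\subset H$.

Next let the plane be spanned by $(A,X)$ and $(A_2,0)$, with $X\neq0$. As $A_2X=0$, the two rotation speeds of $A_2$ are equal. So $A_2$ has rank four, and its kernel $\R^5$ lies in $\R^7$. The form $A$ preserves this isotropic subspace, so it annihilates it. Thus $\Spin(5)\subset H$ fixes $A$ and $A_2$. The kernel of $A_2$ on $\p$ is a copy of $\HH^2$ for $\Spin(5)=\Sp(2)$. So the stabilizer of $X$ in $\Sp(2)$ is a conjugate of $L$.

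Finally let $X,X'$ be orthonormal. Any two spinors are fixed by a subgroup $\SU(3)\subset\mathrm{G}_2\subset\Spin(9)$. Under it $\R^9=\R^3+\C^3$, and its centralizer in $\mathfrak f_4$ is $\su(3)=\fu(2)+\C^2$. So $[X,X']$ lies in $\fu(2)=\so(3)+\R I$, where $I$ is the complex structure of $\C^3$. For independent vectors of $\C^2$, the $\so(3)$-component of the bracket is nonzero. On the other hand, $[A,A']$ is supported on $\R^2+\spn(x,y,x',y')$, so it has rank at most six. Hence the $I$-component vanishes. So $X,X'$ span a real plane in $\C^2$, and $[X,X']$ is a fixed nonzero multiple of the generator of a plane $\Pi\subset\R^9$. This generator preserves $\spn(X,X')$.

The $\so(7)$-component $\pm(x\wedge x'+y\wedge y')$ of $[A,A']$ is now decomposable. So $x,y,x',y'$ lie in some $\R^3\subset\R^7$. Thus $A,A'\in\so(\R^5)$ with $\R^5=\R^2+\R^3$, and $\Pi\subset\R^5$. The group $\Spin(4)$ of $(\R^5)^\perp$ lies in $H$ and fixes $A$ and $A'$. Write $\R^5=\Pi+W$.

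Under $\Spin(\Pi)\Spin(\Pi^\perp)$ we have $\p=\R^2\otimes\R^8$. Write $X=\ep_1\otimes s_1+\ep_2\otimes s_2$, so that $X'=\pm(\ep_2\otimes s_1-\ep_1\otimes s_2)$. For $S\in\so(\Pi^\perp)$ we have $\la SX,X'\ra=0$, which says $\la Ss_1,s_2\ra=0$. As $\Spin(7)$ is transitive on $S^7$, the spinors $s_1,s_2$ are parallel. After changing the basis of $\R^2$, we have $X=\ep_1\otimes s$ and $X'=\ep_2\otimes s$.

Choose an orthonormal basis $u_1,u_2$ of $\Pi$ such that, for $y\in\Pi^\perp$, the forms $u_1\wedge y$ and $u_2\wedge y$ act as
$$\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes y\qquad\text{and}\qquad\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes y .$$
Here $y$ acts on $\R^8$ by skew Clifford multiplication. Write
$$A=t\,u_1\wedge u_2+u_1\wedge y_1+u_2\wedge y_2+S,\qquad y_j\in W,\quad S\in\so(W),$$
and similarly for $A'$. The equation $AX'=A'X$ says
$$t=t'=0,\qquad2Ss=(y_1+y_2')s,\qquad2S's=(y_2-y_1')s .$$

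If $S$ or $S'$ is nonzero, then $e_1e_2s\in Ws$ for an orthonormal basis $e_1,e_2,e_3$ of $W$. This vector is orthogonal to $e_1s$ and $e_2s$, so it equals $\pm e_3s$. Thus $s$ is an eigenvector of $e_1e_2e_3$, and hence of the volume element of $(\R^5)^\perp$. So $s$ is a half-spinor for $\Spin(4)$, and it is fixed by one of the two factors. The plane is then conjugate into $\m^L$.

If $S=S'=0$, then $A'=u_1\wedge y_2-u_2\wedge y_1$. The $\Pi$-component of $[A,A']$ is $\pm(|y_1|^2+|y_2|^2)$. So $A,A'$ are orthogonal and have the same fixed nonzero length. These planes give the compact set in the statement.
\end{proof}

\subsection{The space $M^{11}$}

Identify $\su(4)$ with $\fu(4)$ modulo scalars. Then $\m=\m_0+\p$ consists of the matrices $(A,X)$ as above, with
$$A\in\m_0=\{A\in\fu(2):A_{11}=3A_{22}\},\qquad X\in\p=\C^{2\times2}.$$
Commutation is again given by (\ref{commute}). The group $H$ acts by $(A,X)\mapsto(DAD^{-1},DXW^{-1})$, where $D=\diag(1,z^{-4})$ and $W\in\SU(2)$. Let $B$ be the traceless part of $XX^*$, and $B_\perp$ its off-diagonal part. We identify traceless Hermitian matrices with $\R^3$, and put $\nu_1=\diag(1,-1)$. Let $\Delta\subset\p$ be the flat plane of real diagonal matrices $\diag(r_1,r_2)$.

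\medskip
{\it Step 1: the first perturbation.} Let $\fk=\fu(3)\supset\h$ be the stabilizer of the second coordinate line, and $f_0=\frac12|\xi_\fk|^2$. By Lemma \ref{cheeger}, a flat pair is good unless $[\xi_\fk,\eta_\fk]=0$. In that case the components in $\fk^\perp$ commute too. Neither $\fk^\perp$ nor $\fk\cap\m=\su(3)\ominus\su(2)$ contains a flat plane. So the plane is spanned by commuting vectors $Y_1\in\fk\cap\m$ and $Y_2\in\fk^\perp=\C^3$.

The vector $Y_1$ acts on $\C^3$ by a matrix $\left(\begin{smallmatrix}2it&x\\-x^*&-it\end{smallmatrix}\right)$ with $t\in\R$. This is singular only for $t=0$, and its kernel is then the line in $\C^2$ annihilated by $x$. Hence the plane is $H$-conjugate to $\Delta$. All other flat pairs are good for $f_0$.

\medskip
{\it Step 2: flat planes in $\p$.} These are the Cartan subspaces $\spn(1,\nu)W$, with $\nu$ a unit vector of $\R^3$ and $W\in\U(2)$. Using $H$ we may take $W=1$. Up to a constant factor, the unit vectors of the plane are then $X=\cos s+\nu\sin s$. They satisfy $XX^*=1+\nu\sin2s$ and $\det X=\cos2s$.

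Suppose $f|_\p$ is given as a function of $|X|^2$, $B$ and $\det X$. The $\p$-part of its gradient is $\lambda_0X+QX+\mu\,\mathrm{adj}(X)^*$, with $\lambda_0\in\R$, $\mu\in\C$, and $Q$ a constant multiple of $\partial f/\partial B$. The $\su(2)$-component of $\Omega$ is a linear combination, with nonzero coefficients, of the two orthogonal matrices $[Q,\nu]$ and $(\mu-\bar\mu)\nu$. The diagonal blocks of $\Phi$ are
\begin{equation}\label{blocks}
[Q,\nu]\sin2s+(\mu-\bar\mu)\det X\qquad\text{and}\qquad(\bar\mu-\mu)\det X .
\end{equation}
So $\Omega=0$ implies that $Q\times\nu=0$ and that the $\m_0$-part of $\Phi$ vanishes. For $f_0$, the vector $Q$ is a nonzero multiple of $\nu_1$. So in $\p$, $\Omega(f_0)$ vanishes only on the conjugates of $\Delta$.

\medskip
{\it Step 3: localization.} If $(A',X')$ commutes with a nonzero vector of $\Delta$, then $A'$ has a zero column. Since $A'\in\m_0$, this gives $A'=0$. Moreover, all flat planes near $\Delta$ lie in $\p$. Indeed, in Lemma \ref{block} the vector $\nu$ is then near $\pm\nu_1$, and the condition $(1\pm\nu)A\in\m_0$ forces $A=0$.

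By Step 2 and compactness, there are a closed invariant conical neighbourhood $\mathcal U$ of $\Delta\setminus0$ and a constant $c_0>0$ with the following property: every flat pair with $\xi\in\mathcal U$ lies in $\p$ or satisfies $|\Omega(f_0)|\geq c_0$. Consequently, all flat pairs not in $\p$ remain good under changes of $f_0$ which are $C^1$-small everywhere and $C^4$-small outside $\mathcal U$. All the changes below are of this kind.

\medskip
{\it Step 4: the points with $B=0$.} The map
$$Y(\xi)=\frac1{|\xi|^2}\begin{pmatrix}0&\overline{\det X}\\-\det X&0\end{pmatrix}\in\m_0$$
is $H$-equivariant. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,1]$. Put
$$f_1=f_0+\tau|\xi|\la A,Y\ra+\lambda\,\chi\Big(r^{-2}\Big(\frac{|B|^2}{|\xi|^4}+\frac{|A|^2}{|\xi|^2}\Big)\Big)\frac{|B_\perp|^2}{|\xi|^2}.$$
Fix a small $\tau>0$. On the unit circle of $\Delta$, the first two terms have $\Phi=(0,-\tau YX)$. Let the $\ell_j$ be the real and imaginary parts of $(XX^*)_{12}/|\xi|$. Then $d\ell(\Phi)$ is a nonzero constant multiple of $\tau r_1r_2(r_1^2-r_2^2)$, which has simple zeros at $r_1=\pm r_2$. By Lemma \ref{valley}, we can fix $\lambda$, independently of $r$, so that $C(f_1)>0$ at the flat pairs in $\Delta$ with $r_1=\pm r_2$.

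The unit vectors with $A=B=0$ form one $H$-orbit, which meets $\Delta$. So for small $r$ the last term of $f_1$ is supported in the interior of $\mathcal U$. Its $C^1$-norm on the unit sphere is $O(\lambda r)$. On $\p$ we have $f_1=|X|^2\Psi(B/|X|^2)$, where
$$\Psi(B)=\kappa_0+\kappa_1\la B,\nu_1\ra+\lambda\chi(|B|^2/r^2)|B_\perp|^2,\qquad\kappa_1>0 .$$
For a unit vector $\omega$ and $\beta\in\R$,
\begin{equation}\label{cross}
\grad\Psi(\beta\omega)\times\omega=\big(\kappa_1-2\lambda\chi\beta\la\omega,\nu_1\ra\big)\,\nu_1\times\omega .
\end{equation}
Fix $r$ so small that the scalar factor is always positive and Step 3 applies.

\medskip
{\it Step 5: the remaining points.} Let $f_2(A,X)=f_1(A,e^{\delta Y}X)$, with small $\delta>0$. On the plane $\spn(1,\nu)$, the matrix $e^{\delta Y}$ acts on $B$ by a rotation $R(s)$. Its axis is fixed and orthogonal to $\nu_1$, and its angle is a nonzero constant times $\delta\cos2s$. By (\ref{cross}), $Q\times\nu$ is a nowhere vanishing multiple of $R^{-1}(\nu_1\times R\nu)$. So a flat pair in $\p$ with $\Omega(f_2)=0$ satisfies $R(s)\nu=\pm\nu_1$. Such pairs are close to the conjugates of $\Delta$. Those with $\sin2s=0$ are close to the pairs of Step 4, so they have $C(f_2)>0$ if $\delta$ is small.

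Apply Lemma \ref{valley} at the pairs in $\p$ with $\Omega(f_2)=0$, taking the coordinates of $A$ as the $\ell_j$. By Step 2, $\theta(0)=0$. If $\sin2s\neq0$, then $R'(s)\nu$ is nonzero and orthogonal to $\nu_1$. So $Q\times\nu$ has a simple zero, and $\theta'(0)\neq0$ by (\ref{blocks}). By compactness, all flat pairs in $\p$ are good for
$$f=f_2+M\kappa\,\chi\Big(\frac{|A|^2}{r'^2|\xi|^2}\Big)|A|^2$$
when $M$ is large, independently of $r'>0$. Here $\kappa$ is an invariant cut-off function of degree zero, supported in the interior of $\mathcal U$ and equal to $1$ near the flag poles just considered. The added term has $C^1$-norm $O(Mr')$. So for small $r'$, Step 3 shows that all other flat pairs are good as well.

This proves (5) and completes the proof of Theorem \ref{main-2}.

\medskip
To finish the classification in the dimensions $8n-7$, it remains to decide whether $N^{8n-7}$ and $Y^9$ are positively curved. Each $N^{8n-7}$ is a fixed point set in the next one. So an obstruction for one member of this family would exclude all larger members.

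\end{document}
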